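\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\PP}{{\mathbf P}}
\newcommand{\EE}{{\mathbf E}}

\begin{document}

\title{Stability of coupled queues under arbitrary modulation,\\ with application to the capacity of slotted ALOHA}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $N$ discrete-time queues that slow each other down when they are non-empty. The input is any stationary ergodic sequence, and may be dependent both in time and across queues. We first give a condition on the averaged drifts which, up to its boundary, is necessary and sufficient for stability under every input with given mean rates.

In the second part we study buffered slotted ALOHA and compare it with the capacity region $\Lambda$ of the collision channel without feedback. The rates that ALOHA can carry under every input form, up to closure, exactly $\Lambda$. The rates that it can carry under some input lie in $(e/2)\Lambda$, for every number of stations, and $e/2$ cannot be replaced by $1.19$. We find this second region exactly for three stations. For $N$ equally loaded stations we show that the largest total throughput, over all transmission probabilities and all inputs, is $1/e+(\log N+O(\log\log N))/(2eN)$.
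\end{abstract}

\section{Introduction}

We study how far the stability of a modulated queueing system is determined by its averaged characteristics. More precisely, we consider a vector $Y^t$ of $N$ queue lengths, where the service of each queue depends on which other queues are non-empty. The arrivals are driven by an autonomous environment, of which only the mean arrival rates $\lambda=(\lambda_1,\ldots,\lambda_N)$ are known.

Foss, Shneer and Turlikov \cite{FST} gave sufficient conditions for the stability of a Markov-modulated Markov chain in terms of averaged drifts of test functions. They applied them to symmetric networks governed in part by the ALOHA protocol. Without symmetry, the stability of ALOHA is a problem that goes back to Tsybakov and Mikhailov \cite{TM}. It has two parts. The first is to find the stability region for given transmission probabilities $p=(p_1,\ldots,p_N)$. The second is to find the union of these regions over $p$. It has been conjectured (see \cite{RE,LE06,XWW}) that this union is, up to its boundary,
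\[
\Lambda=\Big\{\lambda\ge0:\ \lambda_i\le p_i\prod_{j\ne i}(1-p_j)\ \text{ for all } i,\ \text{ for some } p\in[0,1]^N\Big\}.
\]
This set is the capacity region of the collision channel without feedback \cite{MM}.

We first recall the existing approaches. One is to saturate some of the queues and then release them one at a time \cite{RE,Sz,BJL}. It gives an exact criterion, but for $N\ge3$ the criterion involves joint stationary probabilities which depend on the whole law of the input and are in general unknown. Estimates of these probabilities lead to the inner and outer bounds of \cite{LE99}. Another approach uses linear test functions, and gives the explicit inner bound of Kompalli and Mazumdar \cite{KM} for i.i.d.\ input. As for the conjecture, Anantharam \cite{An} proved it for one particular input by a correlation inequality. Bordenave, McDonald and Proutiere \cite{BMP} proved an asymptotic version as $N\to\infty$, for independent Markov sources, finitely many classes of stations and transmission probabilities of order $1/N$.

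In this paper we fix the rates and let the input vary over all stationary ergodic sequences. Let $\Lambda_*$ be the closure of the set of rates for which some $p$ gives stability under \emph{every} input. Let $\Lambda^*$ be the closure of the set of rates for which some $p$ gives stability under \emph{some} input. We prove that, for every $N\ge2$,
\begin{equation}\label{main}
\Lambda_*=\Lambda\ \subseteq\ \Lambda^*\ \subseteq\ \frac e2\,\Lambda .
\end{equation}
So the conjecture holds exactly for the least favourable traffic. For all traffic it holds up to the factor $e/2<1.36$, with no assumption of independence, no restriction on $p$ and no limit in $N$.

We also determine how much can be gained from favourable traffic. The factor in \eqref{main} cannot be lowered to $1.19$. For $N=3$ we find $\Lambda^*$ exactly. For $N$ equal rates, the largest total rate in $\Lambda^*$ is
\[
\frac1e+\frac{\log N+O(\log\log N)}{2eN},
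\]
whereas in $\Lambda$ it is $(1-1/N)^{N-1}=1/e+1/(2eN)+O(N^{-2})$. For fixed $p$, we show that the inner bound of \cite{KM} is the exact region of guaranteed stability. No sufficient condition in terms of the rates alone can therefore improve on it.

The idea behind the upper bounds is the following. One might hope to avoid collisions altogether by feeding the stations in turn. However, a long run of slots without transmissions eventually makes all the queues long, and a stable system must be able to recover. This gives $N$ inequalities for $\lambda$ and $p$ that do not involve the law of the input, and $p$ can be eliminated from them.

Our results have two limitations. They do not decide the exact conjecture for i.i.d.\ input, since our examples outside $\Lambda$ use periodic traffic that is synchronised across stations. They also do not identify the best constant in \eqref{main}.

We state and prove the general criterion (Theorem 1) in Section 2. In Section 3 we treat ALOHA, first under the least favourable traffic (Theorem 2) and then under the most favourable traffic (Theorems 3 and 4). A technical estimate is proved in the Appendix.

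\section{Stability of coupled queues in terms of averaged drifts}

We write $[N]=\{1,\ldots,N\}$. Inequalities between vectors, strict or not, are meant in every coordinate. For a vector $y$ we let $B(y)=\{i:y_i>0\}$.

\subsection{The model and its saturated versions}

Let the queue lengths $Y^t\in\mathbb Z_+^N$ satisfy
\begin{equation}\label{rec}
Y_i^{t+1}=Y_i^t-d_i\big(B(Y^t),\alpha^t\big)+\xi_i^t,\qquad i\in[N].
\end{equation}
We assume the following.

\smallskip
$A1.\quad$ The \emph{traffic} $\{\xi^t\}_{t\in\mathbb Z}$ is a stationary ergodic sequence in $\mathbb Z_+^N$. Its rate $\lambda=\EE\xi^0$ is finite and strictly positive.

$A2.\quad$ The sequence $\{\alpha^t\}$ is i.i.d.\ and independent of the traffic.

$A3.\quad$ The functions $d_i$ take values in $\{0,1\}$, and $d_i(B,\alpha)=0$ if $i\notin B$. If $i\in B\subseteq B'$, then $d_i(B',\alpha)\le d_i(B,\alpha)$. The means $\mu_i(B)=\EE d_i(B,\alpha^0)$ are positive for $i\in B$.
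\smallskip

The joint sequence $(\xi^t,\alpha^t)$ is then stationary and ergodic. We call the traffic \emph{cyclic} if it is modulated by a chain $X^t$ that moves deterministically round a finite cycle from a uniform starting point. This means that, given $\{X^t\}$, the vectors $\xi^t$ are independent and the law of $\xi^t$ depends only on $X^t$. All the traffic that we construct is cyclic.

By $A3$, the right-hand side of \eqref{rec} is non-decreasing in the vector $Y^t$. This remains true if we allow infinite coordinates, which represent \emph{saturated} queues. We use the construction of Loynes \cite{Lo}. For $U\subseteq[N]$, start the recursion at time $-m$ with the queues in $U$ empty and the others saturated. The state at time $t$ is non-decreasing in $m$. Its limit $Y^t[U]$ is a stationary solution of \eqref{rec}, and by ergodicity each of its coordinates is either a.s.\ finite or a.s.\ infinite. Moreover,
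\begin{equation}\label{mono}
Y^t[U']\le Y^t[U]\qquad\text{if } U\subseteq U'.
\end{equation}

We say that $U$ is \emph{stable} if $Y_i^0[U]<\infty$ for all $i\in U$, and that the system is stable if $[N]$ is. Thus the system is stable if and only if the queue lengths, started from zero, are bounded in probability. If the traffic is modulated by a finite Markov chain $X^t$ and the chain $(X^t,Y^t)$ is irreducible, this is the same as positive recurrence. Put
\[
\bar\mu_i(U)=\EE\,\mu_i\big(B(Y^0[U])\big).
\]

\begin{lemma}\label{balance}
(a) If $i\in U$, then $\bar\mu_i(U)\le\lambda_i$, with equality if $Y_i^0[U]$ is finite.

(b) If $j\notin U$ and $\lambda_j<\bar\mu_j(U)$, then $Y_j^0[U']$ is finite for every $U'\supseteq U\cup\{j\}$.
\end{lemma}

{\sc Proof.} Let $Y^{t,m}$ be the process started at time $-m$. Since $Y^{1,m}$ has the same law as $Y^{0,m+1}\ge Y^{0,m}$, we have
\[
0\le\EE\big(Y_i^{1,m}-Y_i^{0,m}\big)=\lambda_i-\EE\mu_i\big(B(Y^{0,m})\big).
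\]
The set $B(Y^{0,m})$ equals $B(Y^0[U])$ for all large $m$, and the inequality in (a) follows. If $Y^0_i[U]$ is finite, then $(Y_i^t[U]-Y_i^0[U])/t$ tends to $0$ in probability. By the ergodic theorem it also tends to $\lambda_i-\bar\mu_i(U)$, so equality holds.

If $Y_j^0[U']$ were infinite, then $j\in B(Y^0[U'])\subseteq B(Y^0[U])$. By $A3$ this gives $\bar\mu_j(U')\ge\bar\mu_j(U)>\lambda_j$, which contradicts (a). \qed

\subsection{A necessary and sufficient criterion}

Define
\begin{equation}\label{gamma}
\gamma(\lambda)=\max_{i\in[N]}\ \max\Big\{\sum_{B\ni i}x_B:\ x_B\ge0,\ \sum_{B\ni i}x_B\,\mu(B)\le\lambda\Big\}.
\end{equation}
In words, $\gamma(\lambda)$ is the longest time for which one queue can be kept busy, at the mean service rates, by the amounts of work $\lambda$.

\begin{theorem}\label{general}
If $\gamma(\lambda)<1$, then the system is stable for every traffic of rate $\lambda$. If $\gamma(\lambda)>1$, then it is unstable for some cyclic traffic of rate $\lambda$.
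\end{theorem}

The averaged drift of a linear test function $w\cdot y$ at the state $y$ is $w\cdot(\lambda-\mu(B(y)))$. The next statement shows that, for this class of systems, averaged test functions give a complete method.

\begin{cor}\label{test}
Suppose that for each $i$ there is a vector $w^i\ge0$ such that $w^i\cdot(\lambda-\mu(B))<0$ for all $B\ni i$. Then the system is stable for every traffic of rate $\lambda$. Conversely, such vectors exist if, for some $\theta>1$, the system is stable for every cyclic traffic of rate $\theta\lambda$.
\end{cor}

{\sc Proof of Theorem \ref{general}.} We prove the two statements in turn.

{\sc Proof of stability.} Suppose that the $i$th coordinate of $Y^0[[N]]$ is infinite, and let $x$ be the law of $B(Y^0[[N]])$. It is concentrated on sets containing $i$, and $\sum_Bx_B\mu(B)\le\lambda$ by Lemma \ref{balance}(a). Hence $\gamma(\lambda)\ge1$.

{\sc Proof of instability.} If $\gamma(\lambda)>1$, there are an index $i$, a number $\theta>1$ and a rational probability vector $\pi$ on the sets $B\ni i$ such that $\theta\sum_B\pi_B\mu(B)\le\lambda$. Divide a cycle of $T$ slots into phases of lengths $\pi_BT$, one for each $B$ with $\pi_B>0$. Just before phase $B$, give each queue $j\in B$ a batch of $\lfloor\theta\pi_B\mu_j(B)T\rfloor$ customers. Add independent Poisson arrivals to bring the rate up to $\lambda$.

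With probability tending to one as $T\to\infty$, the sum of $d_j(B,\alpha^t)$ over phase $B$ is smaller than this batch for every $j\in B$. On that event, $A3$ and induction on $t$ show that all the queues in $B$ stay non-empty throughout the phase. So queue $i$ has at most $d_i(B,\alpha^t)$ departures in each slot $t$ of the phase. Therefore
\[
\bar\mu_i([N])\le\sum_B\pi_B\mu_i(B)+o(1)\le\lambda_i/\theta+o(1).
\]
For large $T$ this is less than $\lambda_i$, and queue $i$ is infinite by Lemma \ref{balance}(a). \qed

{\sc Proof of Corollary \ref{test}.} By linear programming duality, the inner maximum in \eqref{gamma} is the least value of $w\cdot\lambda$ over $w\ge0$ with $w\cdot\mu(B)\ge1$ for all $B\ni i$. So the vectors $w^i$ exist if and only if $\gamma(\lambda)<1$. Now apply Theorem \ref{general} and the identity $\gamma(\theta\lambda)=\theta\gamma(\lambda)$. \qed

A similar duality between balance relations and test functions was used for multiclass networks in \cite{KuM}.

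\section{Stability of slotted ALOHA with a finite number of stations and arbitrary traffic}

There are $N\ge2$ stations with infinite buffers. We make the following assumptions.

{\bf Assumption 1.} In each slot, station $i$ transmits with probability $p_i\in(0,1)$ if its queue is non-empty, independently of everything else.

{\bf Assumption 2.} A message leaves the system if it is the only one transmitted in its slot. Otherwise it stays in its queue.

{\bf Assumption 3.} New messages arrive according to a traffic satisfying $A1$.

This is the model \eqref{rec} with independent Bernoulli$(p_i)$ variables $\alpha_i^t$ and with $d_i(B,\alpha)=\alpha_i\prod_{j\in B\setminus\{i\}}(1-\alpha_j)$ for $i\in B$. We write $\gamma_p$ for $\gamma$, and put
\[
r_i=\frac{p_i}{1-p_i},\qquad c(B)=\prod_{j\in B}(1+r_j),\qquad s_k=\prod_{j\ge k}(1-p_j),\qquad s_{N+1}=1.
\]
Then $\mu_i(B)=r_i/c(B)$ for $i\in B$. The numbers $s_k$ depend on how the stations are numbered.

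To compare a vector $\lambda>0$ with $\Lambda$ we use the function
\[
g(\lambda)=\min_{\delta>0}\ \frac1\delta\prod_{i=1}^N(1+\lambda_i\delta).
\]
It is homogeneous of degree one, and $\lambda\in\Lambda$ if and only if $g(\lambda)\le1$; this is the root test of \cite{XWW}. Indeed, if $\prod_i(1+\lambda_i\delta)\le\delta$, then the choice $r_i=\lambda_i\delta$ gives $\mu([N])\ge\lambda$. Conversely, if $\mu([N])\ge\lambda$, then $\delta=c([N])$ satisfies $\lambda_i\delta\le r_i$, and hence $\prod_i(1+\lambda_i\delta)\le\delta$.

\subsection{The least favourable traffic}

\begin{theorem}\label{worst}
Number the stations so that $\lambda_1/r_1\le\cdots\le\lambda_N/r_N$. Then
\begin{equation}\label{closed}
\gamma_p(\lambda)=\sum_{j<N}\frac{\lambda_j}{s_{j+1}}+\frac{\lambda_N}{p_N}.
\end{equation}
The system is stable for every traffic of rate $\lambda$ if this number is less than one, and unstable for some cyclic traffic if it is greater than one. Moreover, $\min_p\gamma_p(\lambda)=g(\lambda)$, and so $\Lambda_*=\Lambda$.
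\end{theorem}

\begin{remark}
This numbering is the stability rank of \cite{LE99}. For i.i.d.\ input, the sufficiency of the condition is Proposition 3.1 of \cite{KM}.
\end{remark}

{\sc Proof of Theorem \ref{worst}.} In any numbering,
\[
c(B)=1+\sum_{j\in B}r_j\prod_{l\in B,\ l>j}(1+r_l)\le1+\sum_{j\in B}\frac{r_j}{s_{j+1}},
\]
with equality for the sets $B=\{k,\ldots,N\}$. Put $x_B=c(B)z_B$ in \eqref{gamma}. The constraints become $\sum_{B\ni j}z_B\le\lambda_j/r_j$ for all $j$, where $z$ is supported on the sets containing $i$. Hence, again in any numbering,
\begin{equation}\label{anyorder}
\gamma_p(\lambda)\le\max_i\frac{\lambda_i}{r_i}+\sum_{j=1}^N\frac{\lambda_j}{s_{j+1}}.
\end{equation}
In the numbering of the theorem, equality is attained by $i=N$ and $z_{\{k,\ldots,N\}}=\lambda_k/r_k-\lambda_{k-1}/r_{k-1}$, where $\lambda_0/r_0=0$. Since $1+1/r_N=1/p_N$, this proves \eqref{closed}. The statements on stability follow from Theorem \ref{general}.

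Now let $\delta=r_N/\lambda_N$, so that $\lambda_l\delta\le r_l$ for all $l$. Then
\[
\prod_j(1+\lambda_j\delta)=1+\sum_j\lambda_j\delta\prod_{l>j}(1+\lambda_l\delta)\le1+\delta\sum_j\frac{\lambda_j}{s_{j+1}}=\delta\,\gamma_p(\lambda).
\]
So $g\le\gamma_p$. Equality holds if $r_j=\lambda_j\delta$ for all $j$, with $\delta$ the minimiser in the definition of $g$. \qed

We will also need this formula when some stations are saturated. Number a set $U$ as $\{1,\ldots,k\}$ in increasing order of $\lambda_i/r_i$, and put the other stations last. For $i\le k$ let
\begin{equation}\label{Gamma}
\Gamma_i=\sum_{j<i}\frac{\lambda_j}{s_{j+1}}+\frac{\lambda_i}{p_is_{i+1}}
=\sum_{j\le i}\Big(\frac{\lambda_j}{r_j}-\frac{\lambda_{j-1}}{r_{j-1}}\Big)\frac1{s_j},
\qquad\text{and}\qquad\gamma_U=\Gamma_k.
\end{equation}
The two expressions agree by summation by parts, and the second shows that $\Gamma_i\le\gamma_U$. Saturating the stations outside $U$ multiplies all service rates within $U$ by $s_{k+1}$. So $\gamma_U$ is the quantity \eqref{gamma} for this smaller system, and $U$ is stable for every traffic if $\gamma_U<1$.

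\subsection{Bounds that hold for all traffic}

\begin{theorem}\label{upper}
Suppose that the system is stable for some $p$ and some traffic of rate $\lambda$. Let $m=\max_i\lambda_i$. Then
\begin{align}
\sum_i\lambda_i&\le\frac{1+m^2}2,\label{half}\\
\sum_i\lambda_i&\le\frac1e+\frac m2\log\frac1m+2m,\label{onee}\\
g(\lambda)&\le\frac e2,\label{etwo}\\
\gamma_p(\lambda)&\le1+\sum_ip_i.\label{fixedp}
\end{align}
In particular, $\Lambda^*\subseteq(e/2)\Lambda$.
\end{theorem}

\begin{remark}
By Theorem \ref{worst} and \eqref{fixedp}, formula \eqref{closed} gives the stability threshold for fixed $p$ to within the factor $1+\sum_ip_i$, whatever the traffic.
\end{remark}

The theorem rests on the following lemma, whose proof is given afterwards. The device of releasing saturated queues one at a time is that of \cite{Sz,LE99,BJL}; we need it without any Markov assumption.

\begin{lemma}\label{order}
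If the system is stable, then the stations can be numbered so that, for all $k$,
\begin{equation}\label{chain}
\lambda_k\le p_ks_{k+1}\Big(1-\frac{\lambda_1+\cdots+\lambda_{k-1}}{s_k}\Big).
\end{equation}
\end{lemma}

{\sc Proof of Theorem \ref{upper}.} Use the numbering of Lemma \ref{order}. In particular $\lambda_k\le p_ks_{k+1}$, so \eqref{fixedp} follows from \eqref{anyorder}.

{\it Proof of \eqref{half}.} Put
\[
u_k=\frac{\lambda_1+\cdots+\lambda_k}{s_{k+1}},\qquad m_k=\frac{\max_{j\le k}\lambda_j}{s_{k+1}},\qquad u_0=m_0=0.
\]
We show by induction that $u_k\le(1+m_k^2)/2$, which for $k=N$ is \eqref{half}. Write $v=\lambda_k/s_{k+1}$. Then
\[
u_k=(1-p_k)u_{k-1}+v,\qquad m_k=\max\{(1-p_k)m_{k-1},\,v\},\qquad v\le p_k(1-u_{k-1}),
\]
where the last relation is \eqref{chain}. If $p_k\le1/2$, then
\[
u_k-\tfrac12\le(1-2p_k)\big(u_{k-1}-\tfrac12\big)\le\tfrac12(1-2p_k)m_{k-1}^2\le\tfrac12m_k^2.
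\]
If $p_k>1/2$, then
\[
(1-v)^2\ge(1-p_k+p_ku_{k-1})^2\ge4p_k(1-p_k)u_{k-1}\ge2(1-p_k)u_{k-1}.
\]
So in this case $u_k\le(1-v)^2/2+v=(1+v^2)/2\le(1+m_k^2)/2$.

{\it Proof of \eqref{etwo}.} We have $m<1$. By \eqref{half}, the rates other than the largest add up to at most $(1-m)^2/2$. Taking $\delta=2/(1-m)$, we get
\[
g(\lambda)\le\Big(m+\frac1\delta\Big)e^{\delta(1-m)^2/2}=\frac{1+m}2\,e^{1-m}\le\frac e2.
\]

{\it Proof of \eqref{onee}.} Let $\pi$ be the stationary law of the set of non-empty queues. Define a probability vector by $\nu_B=\delta\pi_B/c(B)$, where $\delta$ is the normalising constant. This is the law of that set in a slot without transmissions. We have $\sum_B\nu_Bc(B)=\delta$, and Lemma \ref{balance}(a) gives $\sum_{B\ni i}\nu_B=\lambda_i\delta/r_i$. Put $a_i=\log(1+r_i)$. By Jensen's inequality,
\[
\log\delta\ge\sum_B\nu_B\log c(B)=\delta\sum_i\lambda_i\frac{a_i}{r_i}.
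\]
Hence $\sum_i\lambda_ia_i/r_i\le1/e$. Since $1-a/(e^a-1)\le\min(1,a/2)$ for $a>0$, it follows that
\[
\sum_k\lambda_k\le\frac1e+\sum_k\lambda_k\min(1,a_k/2).
\]
Now $a_k=\log(s_{k+1}/s_k)$ and $\lambda_k\le\min(m,\,s_{k+1}-s_k)$. So the terms with $s_k\ge m$ add up to at most $(m/2)\log(1/m)$, and those with $s_{k+1}\le m$ add up to at most $m$. There is at most one other term, and it is at most $m$. \qed

{\sc Proof of Lemma \ref{order}.} {\it Step 1.} We show that for every $U\ne[N]$ there is $j\notin U$ with $\lambda_j\le\bar\mu_j(U)$. Suppose that there is none.

Let $\widetilde Y^t$ start at time $0$ with the queues in $U$ empty and the others saturated. For $t\ge h$ it dominates the state obtained by starting in the same way at time $t-h$, and for fixed $h$ these states form a stationary ergodic sequence. Apply $A3$ and the ergodic theorem, and then let $h\to\infty$. For $j\notin U$ this gives
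\[
\limsup_{t\to\infty}\frac1t\sum_{u=0}^{t-1}d_j\big(B(\widetilde Y^u),\alpha^u\big)\le\bar\mu_j(U)<\lambda_j\quad\text{a.s.}
\]
Therefore $Z_j^t=\sum_{u=0}^{t-1}\big(\xi_j^u-d_j(B(\widetilde Y^u),\alpha^u)\big)$ tends to infinity a.s.

Choose $K$ so that the event $\{Z_j^t>-K\text{ for all }t\ge0,\ j\notin U\}$ has probability greater than $1/2$. Choose $h$ so that, with probability greater than $1/2$, every station receives at least $K$ messages in the slots $-h,\ldots,-1$. The intersection of these events has positive probability and is independent of $\alpha^{-h},\ldots,\alpha^{-1}$. So, with positive probability, both events occur and nobody transmits in these $h$ slots.

In that case the stationary solution $Y^t=Y^t[[N]]$ has $Y_j^0\ge K$ for all $j$. Induction on $t$, using $A3$, then gives
\[
Y_i^t\ge\widetilde Y_i^t\quad(i\in U),\qquad Y_j^t\ge K+Z_j^t>0\quad(j\notin U).
\]
So a finite stationary sequence tends to infinity with positive probability, which is impossible.

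{\it Step 2.} By Step 1 we can number the stations so that $\lambda_k\le\bar\mu_k([k-1])$ for all $k$, where $[0]$ is empty. Keep each arriving message independently with probability $\theta<1$, and mark the quantities for this thinned traffic by $\theta$. Thinning shortens the queues, so
\[
\theta\lambda_k<\bar\mu_k([k-1])\le\bar\mu^\theta_k([k-1]).
\]
By Lemma \ref{balance}(b), every set $[k]$ is stable for the thinned traffic.

Consider the thinned system with stations $k,\ldots,N$ saturated. These stations are all silent with probability $s_k$, independently of the others. By Lemma \ref{balance}(a), the probability that exactly one station of $[k-1]$ transmits is therefore $\theta(\lambda_1+\cdots+\lambda_{k-1})/s_k$. Hence
\[
\theta\lambda_k<\bar\mu_k^\theta([k-1])=p_ks_{k+1}\,\PP(\text{no station of }[k-1]\text{ transmits})
\le p_ks_{k+1}\Big(1-\theta\,\frac{\lambda_1+\cdots+\lambda_{k-1}}{s_k}\Big).
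\]
It remains to let $\theta\uparrow1$. \qed

\subsection{The most favourable traffic}

Let $T_N$ be the largest value of $\sum_i\lambda_i$ over the vectors in $\Lambda^*$ with equal coordinates.

\begin{theorem}\label{best}
(a) For $N=3$, the region $\Lambda^*$ is the closure of the set of $\lambda>0$ such that, for some numbering of the stations and some $s\in(0,1)$,
\begin{equation}\label{three}
\big(\sqrt{\lambda_1}+\sqrt{\lambda_2}\big)^2\le s,\qquad
\lambda_3\le(1-s)\Big(1-\frac{\lambda_1+\lambda_2}s\Big).
\end{equation}
In particular, $T_3=1/2$.

(b) As $N\to\infty$,
\[
T_N=\frac1e+\frac{\log N+O(\log\log N)}{2eN}.
\]

(c) For every $N\ge3$ there are $p$ and $\lambda^*>0$ such that $\lambda^*$ is a limit of rates of cyclic traffics that are stable under $p$, and
\[
\sum_i\lambda^*_i=\frac12,\qquad
g(\lambda^*)=\frac{1+2^{-(N-2)}}2\prod_{j=1}^{N-2}(1+2^{-j}),\qquad
\gamma_p(\lambda^*)=\frac{N+2}4.
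\]
\end{theorem}

\begin{remark}
The value of $g(\lambda^*)$ is $9/8$ for $N=3$ and tends to $1.192\ldots$ as $N\to\infty$. So the best constant in \eqref{main} that serves for all $N$ lies between $1.192$ and $e/2$. The value of $\gamma_p(\lambda^*)$ shows that, for fixed $p$ and fixed proportions of the rates, the stability threshold can change with the traffic by a factor of order $N$. By \eqref{fixedp}, this is the largest possible order.
\end{remark}

Parts (a) and (b) use the next lemma, which is proved after the theorem. It says that slowly modulated traffic can make the stations take turns, provided that they are able to recover from any backlog.

\begin{lemma}\label{turns}
Let $U\subset[N]$ satisfy $\gamma_U<1$, and let $S=[N]\setminus U$. Suppose that $\lambda<\sum_B\pi_B\mu(B)$ for some probability vector $\pi$ on the sets $B\supseteq S$. Then the system is stable for some cyclic traffic of rate $\lambda$.
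\end{lemma}

{\sc Proof of Theorem \ref{best}(a).} If the system is stable, apply Lemma \ref{order} and put $s=1-p_3$. For $k=3$, inequality \eqref{chain} is the second condition in \eqref{three}. For $k=2$ it reads $\lambda_1/(1-p_2)+\lambda_2/p_2\le s$, and the first condition follows by the Cauchy--Schwarz inequality.

For the converse we may assume that both inequalities are strict, after multiplying $\lambda$ by a number just below one. Take $p_3=1-s$ and $p_i=\sqrt{\lambda_i}/(\sqrt{\lambda_1}+\sqrt{\lambda_2})$ for $i=1,2$. For $U=\{1,2\}$,
\[
\gamma_U=\frac{\lambda_1}{p_1s}+\frac{\lambda_2}{p_2s}=\frac{(\sqrt{\lambda_1}+\sqrt{\lambda_2})^2}s<1.
\]
Let $\pi_{\{i,3\}}$ be slightly larger than $\lambda_i/(p_is)$ for $i=1,2$, and put the remaining mass on $\{3\}$. Under $\pi$, stations 1 and 2 are served at rates greater than $\lambda_1$ and $\lambda_2$. Station 3 is served at a rate arbitrarily close to $(1-s)(1-(\lambda_1+\lambda_2)/s)$. So Lemma \ref{turns} applies.

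For a common rate $x\ge1/8$, the function $(1-s)(1-2x/s)$ decreases on $s\ge4x$. So \eqref{three} is solvable if and only if $x\le(1-4x)/2$, that is, $x\le1/6$. \qed

{\sc Proof of Theorem \ref{best}(b).} Apply \eqref{onee} with $m=T_N/N\le1/N$. This first gives $T_N\le1/e+O(N^{-1}\log N)$. Substituting this back, we get $T_N\le1/e+(\log N+O(1))/(2eN)$.

For the lower bound, let $N$ be large and put
\begin{gather*}
y=\frac1N,\qquad a=\frac1{\log N},\qquad r=e^a-1,\qquad
n=\Big\lfloor\frac{\log N-2\log\log N}a\Big\rfloor,\\
r'=\frac{2y}{1-ny/r},\qquad M=\Big\lfloor\frac a{r'}\Big\rfloor.
\end{gather*}
Then $ny/r\to0$, $r'\sim2/N$ and $n+2M=o(N)$. Let $U$ consist of $n$ stations with $r_i=r$ and of two groups, each of $M$ stations with $r_i=r'$. The other $N-n-2M$ stations form $S$ and have $r_i=y$. Put $\delta=e^ac(S)$, and let all the rates be equal to $y/\delta$.

Let $\pi$ give mass $y/r$ to $S\cup\{i\}$ for each of the first $n$ stations, and mass $y/r'$ to $S\cup G$ for each of the two groups $G$. The total mass is one, by the choice of $r'$. Since $(1+r')^M\le e^a$, each of these sets $B$ has $c(B)\le\delta$. So $\mu_i(B)\ge r_i/\delta$ for $i\in B$, and therefore $\sum_B\pi_B\mu(B)\ge\lambda$. By the second expression in \eqref{Gamma},
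\[
\gamma_U\le c(S)\,e^{2a}\,\frac y\delta\Big(\frac{e^{na}}r+\frac1{r'}\Big)\le e^a\Big(\frac1{\log N}+\frac12\Big)<1.
\]
Thus Lemma \ref{turns} applies to $\theta\lambda$ for every $\theta<1$, and $T_N\ge1/\delta$.

Finally, $2My=Mr'(1-ny/r)\ge a-r'-any/r$. Hence
\[
\log\delta\le a+(N-n-2M)y\le1-ny\Big(1-\frac ar\Big)+r'.
\]
Here $n(1-a/r)=n(a/2+O(a^2))=\frac12\log N+O(\log\log N)$, and the lower bound follows. \qed

{\sc Proof of Theorem \ref{best}(c).} Let $n=N-1$, $p_1=\cdots=p_n=1/2$ and $p_N=1-s$, with $s\in(0,1)$ to be chosen. Fix $\theta<1$ and let $L$ be large.

Every $L$ slots, a batch of $b=\lfloor\theta sL/2\rfloor$ messages arrives. Batch number $h$ goes to station 1 if $2^{n-1}$ divides $h$. Otherwise it goes to station $n-v$, where $2^v$ is the largest power of two dividing $h$. Thus the stations of $[k]$ together receive one batch every $L_k=2^{n-k}L$ slots. Station $N$ has independent Bernoulli arrivals of rate $\theta(1-s)/2$.

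Let $\eta_k$ be the probability that at least two stations of $[k]$ are non-empty in $Y^0[[k]]$, so that $\eta_0=0$. We show by induction on $k\le n$ that $[k]$ is stable for large $L$, and that $\eta_k\to0$ as $L\to\infty$.

Consider the process $Y^t[[k]]$. If exactly one or exactly two stations of $[k]$ are non-empty, the probability of a departure from $[k]$ is the same, namely
\[
q=\frac{s_{k+1}}2=\frac{sL}{2L_k}.
\]
By \eqref{mono}, three or more are non-empty with probability at most $\eta_{k-1}$, and queues $1,\ldots,k-1$ are finite. If queue $k$ were infinite, the departure rate from $[k]$ would be at least $(1-\eta_{k-1})q$. The arrival rate is at most $\theta q$, so for large $L$ this contradicts Lemma \ref{balance}(a). Hence $[k]$ is stable.

Take the $L_k$ slots between two consecutive batches for $[k]$, chosen uniformly in the cycle. Let $W$ and $W'$ be the numbers of messages at $[k]$ just before these two batches, and let $D=W+b-W'$ be the number of departures in between. By Lemma \ref{balance}(a), $\EE D=b$. On the event $\{W'=0\}$ we have $D\ge b$. Therefore
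\[
\EE(D-b;\ W'>0)\le0.
\]
On the event $\{W'>0\}$, some station of $[k]$ is non-empty in each of the $L_k$ slots. So on this event $D\ge qL_k-R-|\Delta|$. Here $R$ counts the slots with three or more non-empty stations in $[k]$, and $\Delta$ is $D$ minus the sum of the conditional departure probabilities. We have $\EE R\le L_k\eta_{k-1}$ and $\EE\Delta^2\le L_k$. Consequently,
\[
(1-\theta)\frac{sL}2\,\PP(W'>0)\le L_k\eta_{k-1}+\sqrt{L_k},
\]
and $\PP(W>0)=\PP(W'>0)\to0$. If $W=0$, at most one station of $[k]$ is non-empty until the next batch. So $\eta_k\le\PP(W>0)\to0$, which completes the induction.

In $Y^0[[n]]$, exactly one station of $[n]$ transmits with probability $b/(sL)\le1/2$. Hence $\bar\mu_N([n])\ge(1-s)(1/2-\eta_n)$. For large $L$ this exceeds $\lambda_N$, and the whole system is stable by Lemma \ref{balance}(b) and \eqref{mono}.

As $L\to\infty$ and then $\theta\uparrow1$, the rates tend to $\lambda^*_k=sy_k/2$, where
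\[
y_1=2^{-(n-1)},\qquad y_k=2^{-(n-k+1)}\quad(2\le k\le n),\qquad y_N=\frac{1-s}s.
\]
Since $y_1+\cdots+y_n=1$, these rates add up to $1/2$. The stations are already numbered as in Theorem \ref{worst}, and \eqref{closed} gives $\gamma_p(\lambda^*)=\frac12+\frac{n-1}4+\frac12=\frac{N+2}4$.

Now choose $s=\sum_{k\le n}y_k/(1+y_k)$, so that $\sum_{k\le N}y_k/(1+y_k)=1$. The logarithm of the expression minimised in $g(\lambda^*)$ is convex in $\log\delta$, and the last identity says that its derivative vanishes at $\delta=2/s$. So $g(\lambda^*)=\frac12\prod_{k\le n}(1+y_k)$, which is the stated value. \qed

{\sc Proof of Lemma \ref{turns}.} We may assume that $\pi$ is rational. Write $\mu^\pi=\sum_B\pi_B\mu(B)$, and choose a rational $\varepsilon>0$ such that $\lambda<(1-\varepsilon)^2\mu^\pi$ and $\gamma_U<1-\varepsilon$.

The stations of $S$ receive independent Bernoulli arrivals. For the stations of $U$ we use a cycle of $n$ rounds, each of $T$ slots, where $n$ and $T$ are multiples of the relevant denominators. In the last $\varepsilon n$ rounds there are no arrivals to $U$. Each of the other rounds is divided into phases of lengths $\pi_BT$, one for each $B$ with $\pi_B>0$. In phase $B$, station $i\in U$ has independent Bernoulli arrivals of rate
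\[
\frac{\lambda_i\,\mu_i(B)}{(1-\varepsilon)\mu_i^\pi}.
\]
This rate is zero for $i\notin B$ and is less than $\mu_i(B)$ for $i\in B$. The overall rate of the traffic is $\lambda$, and $U$ is stable because $\gamma_U<1$. We now work with $Y^t[U]$, conditionally on the position of the cycle.

By Lemma \ref{tail} in the Appendix, the variables $Y_i^t[U]/T$, $i\in U$, are bounded in probability, uniformly in $t$, $T$ and $n$. While $U$ holds a message, a departure from $U$ occurs with probability at least $\min_i\mu_i([N])>0$ in each slot. So we can fix $n$ so large that, for all $T$, the rounds without arrivals empty $U$ with probability at least $1-\varepsilon$.

Suppose that a cycle starts with $U$ empty, and let $T\to\infty$. We claim that the queue lengths in $U$ at the start of each phase are bounded in probability. Assume this for a phase $B$. The queues in $U\setminus B$ receive nothing, so they empty after a time that is bounded in probability, and then stay empty for the rest of the phase. Until that time the other queues grow by at most one per slot. After it, the set of non-empty queues is contained in $B$. By $A3$, each queue $i\in B\cap U$ is then dominated by a single queue with the same arrivals and with service sequence $d_i(B,\alpha^t)$. This single queue has negative drift, so the claim holds for the next phase.

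The number of phases in a cycle is fixed. We have thus shown that, in such a cycle, the set of non-empty queues is contained in $B$ during all of each phase $B$, apart from $o(T)$ slots on average. For $j\in S$ it follows that
\[
\bar\mu_j(U)\ge(1-\varepsilon)^2\mu_j^\pi-o(1).
\]
For large $T$ this exceeds $\lambda_j$. Lemma \ref{balance}(b) and \eqref{mono} now show that the system is stable. \qed

\section*{Appendix}

\begin{lemma}\label{tail}
For the traffic in the proof of Lemma \ref{turns}, and conditionally on the position of the cycle,
\[
\PP\big(Y_i^t[U]>xT\big)\le Ce^{-\beta x},\qquad i\in U,\ x\ge0,
\]
where the positive constants $C$ and $\beta$ do not depend on $t$, $T$ or $n$.
\end{lemma}

{\sc Proof.} It is enough to prove the bound, uniformly in the starting time, for the process $Y^t$ started with $U$ empty and $S$ saturated. Before the starting time we regard the queues in $U$ as empty. Number $U$ as in \eqref{Gamma} and use induction on $i$. Constants may change from line to line.

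We take the test function of \cite{KM},
\[
V^t=\sum_{j<i}\frac{Y_j^t}{s_{j+1}}+\frac{Y_i^t}{p_is_{i+1}}.
\]
For $j\in B$ we have $\mu_j(B)\ge p_js_{j+1}\prod_{l\in B,\,l<j}(1-p_l)$. So, if the set $B$ of non-empty queues contains $i$, the departures reduce $V^t$ on average by at least
\[
\sum_{j\in B,\ j<i}p_j\prod_{l\in B,\ l<j}(1-p_l)+\prod_{l\in B,\ l<i}(1-p_l)=1.
\]
The arrivals in any $u$ consecutive slots increase $V^t$ on average by at most $u\Gamma_i/(1-\varepsilon)+CT$. Put $\kappa=1-\gamma_U/(1-\varepsilon)>0$, and let $\tau\le t$ be the last time at which queue $i$ is empty. Then
\[
V^t\le C\sum_{j<i}Y_j^\tau+CT-\kappa(t-\tau)+H^t-H^\tau,
\]
where $H$ is a martingale with uniformly bounded increments, taken to be constant before the starting time.

If $lT\le t-\tau<(l+1)T$, then $Y_j^\tau\le Y_j^{t-lT}+T$. Hence, for all sufficiently large $x$, the event $\{V^t>xT\}$ implies that for some integer $l\ge0$ one of the quantities
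\[
C\sum_{j<i}Y_j^{t-lT},\qquad\max_{0\le u\le(l+1)T}|H^t-H^{t-u}|
\]
exceeds $(x+\kappa l)T/4$. For the first, this has probability at most $Ce^{-\beta(x+\kappa l)}$ by the induction hypothesis; for $i=1$ the sum is empty. For the second, the maximal Azuma--Hoeffding inequality bounds the probability by $2\exp\big(-\beta(x+\kappa l)^2T/(l+1)\big)$. This is at most $2e^{-\beta\kappa(x+\kappa l)}$ when $x\ge\kappa$. Summing over $l$ and using $Y_i^t\le V^t$ completes the proof. \qed

\end{document}
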